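\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}

\title[Totally real Hilbert-Speiser fields have bounded degree]{Totally real Hilbert-Speiser fields of type $C_p$ have bounded degree}
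\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R33}
\keywords{Galois module structure, normal integral basis, Hilbert-Speiser field, Stickelberger ideal}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. A number field $K$ is Hilbert-Speiser of type $C_p$ if all its tame cyclic extensions of degree $p$ have normal integral bases. Greither and Johnston showed that a totally real field ramified at $p\geq 7$ never has this property. We obtain restrictions that require no ramification. Using the zero-free half-plane recently established for Dedekind zeta functions, we show that a totally real Hilbert-Speiser field of type $C_p$ has degree less than $1200$, that its degree is at most $64$ if $p$ is large, and that there are only finitely many such fields for each $p$. We also extend the theorem of Greither and Johnston to every signature and settle its excluded case for $p=5$.
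\end{abstract}

\maketitle

\section{Introduction}

A Galois extension $L/K$ of number fields with group $G$ has a \emph{normal integral basis} if $\mathcal{O}_L$ is a free $\OK G$-module. Only tame extensions can have one. For abelian $G$, one calls $K$ a \emph{Hilbert-Speiser field of type $G$} if, conversely, each tame $G$-Galois extension of $K$ has one. The field $\Q$ has this property for all abelian $G$, and by \cite{grrs} no other number field does. We are concerned with the cyclic group $C_p$ of odd prime order $p$, for which the following is \cite[Theorem 1.1]{gj}.

\begin{theorem}[Greither--Johnston]\label{GJ}
A totally real number field $K$ that is ramified at a prime $p\geq5$ is not Hilbert-Speiser of type $C_p$, except possibly when $p=5$, $[K(\zeta_5):K]=2$ and all primes of $K$ above $5$ have ramification index $2$.
\end{theorem}

For a given field, this applies to finitely many primes $p$. Our main result reaches the same conclusion with no hypothesis on the behaviour of $p$ in $K$. We write $d_K$ for the absolute value of the discriminant of $K$.

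\begin{theorem}\label{main}
There is an effective absolute constant $\kappa$ with the following property. Let $K$ be a totally real number field and let $p$ be an odd prime. If
\begin{enumerate}
\item[(a)] $[K:\Q]\geq1200$, or
\item[(b)] $[K:\Q]\geq65$ and $p>10^{600}$, or
\item[(c)] $d_K>p^{\kappa}$,
\end{enumerate}
then $K$ is not Hilbert-Speiser of type $C_p$.
\end{theorem}

Since there are only finitely many fields of bounded discriminant, this has the following consequence.

\begin{corollary}\label{finite}
For each odd prime $p$, only finitely many totally real fields are Hilbert-Speiser of type $C_p$. As $p$ ranges over all odd primes, only finitely many of the resulting pairs $(K,p)$ have $[K:\Q]\geq65$.
\end{corollary}

The main step is to show that a totally real Hilbert-Speiser field has no small primes above rational primes $q\equiv1\pmod p$. Here and below, $\N$ denotes the absolute norm.

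\begin{theorem}\label{gap}
Let $p$ be an odd prime and let $K$ be a totally real Hilbert-Speiser field of type $C_p$ and degree $n$. Let $\fq$ be a prime of $K$ above a rational prime $q\equiv1\pmod p$. Then
\[
\N\fq\geq\Bigl(\frac{p+3}{2}\Bigr)^{n/2}.
\]
If $\N\fq=q$, then also $d_K\leq n^nq^{2n-2}$.
\end{theorem}

We play this off against the following result \cite[Theorem 1.1]{ct}, which is a counterpart for all number fields of the quasi-Riemann hypothesis of \cite{openai}; see also \cite{liu}.

\begin{theorem}[Cureton--Thorner]\label{CT}
For every number field $L$, the Dedekind zeta function $\zeta_L(s)$ has no zero with $\re s>31/32$.
\end{theorem}

At present \cite{ct} is a preprint, accompanied by a Lean formalization. Among our results, only Theorem \ref{main} and Corollary \ref{finite} depend on it. For fields that are Galois over $\Q$, Section \ref{galois} gives a second proof that the degree is bounded independently of $p$, which does not use Theorem \ref{CT}.

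\begin{remark}\label{GRH}
If $\zeta_{K(\zeta_p)}$ satisfies the Riemann hypothesis, then the numbers $1200$, $65$ and $10^{600}$ in Theorem \ref{main} can be replaced by $51$, $5$ and $10^{20}$. One would like to know that there are only finitely many pairs $(K,p)$ with $K\neq\Q$ in Corollary \ref{finite}. We do not prove this: in degrees $2$ to $64$ (under the generalized Riemann hypothesis, in degrees $2$ to $4$) we obtain finiteness only for each $p$ separately.
\end{remark}

The closest earlier results in the unramified case concern one prime at a time. For $p\in\{7,11,19,43,67,163\}$, Ichimura \cite{ich16} found the real abelian Hilbert-Speiser fields $K\neq\Q$ of type $C_p$, and Ferri and Greither \cite{fg} completed the proof. They are $\Q(\sqrt5)$ and $\Q(\sqrt{13})$ for $p=7$, and $\Q(\cos(2\pi/7))$ for $p=11$. For these six primes and $p=3$, it is shown in \cite{fg} that there are finitely many totally real examples that are Galois over $\Q$. Under the generalized Riemann hypothesis, the same paper gives finiteness without the Galois assumption for each fixed $p\equiv3\pmod4$. The argument there bounds the exponent of a class group by a quantity that grows with $p$. By contrast, the lower bound in Theorem \ref{gap} becomes stronger as $p$ grows, and this is what makes our results uniform in $p$.

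We also return to the ramified case and remove the hypothesis that $K$ is totally real. Let $e_\fp$ and $f_\fp$ be the ramification index and residue degree of a prime $\fp$ in $K/\Q$.

\begin{theorem}\label{ramified}
Let $p$ be an odd prime and let $K$ be any Hilbert-Speiser field of type $C_p$, with $r_2$ complex places. Put $\varepsilon=1$ if $[K(\zeta_p):K]\leq2$, and $\varepsilon=0$ otherwise. Then
\[
\sum_{\fp\mid p}f_\fp\Bigl\lfloor\frac{(p-2)e_\fp}{p}\Bigr\rfloor\leq r_2+\varepsilon.
\]
In particular, if $K$ is totally real and ramified at $p\geq5$, then $p=5$ and $K=\Q(\sqrt5)$.
\end{theorem}

\begin{remark}
The field $\Q(\sqrt5)$ is Hilbert-Speiser of type $C_5$ by \cite[Remark 1]{ich07}, and equality holds for it. Equality also holds for the sextic field with $r_2=2$ and $5\OK=\fp_1^4\fp_2$ which is shown to be Hilbert-Speiser of type $C_5$ in \cite[\S6]{bcgj}, by a computation assuming the generalized Riemann hypothesis. For totally imaginary fields in which all primes above $p$ ramify, there are earlier restrictions due to Herreng \cite[\S3]{herreng}.
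\end{remark}

\section{Realizable Classes}\label{realizable}

Let $K$ be a number field, let $p$ be an odd prime, and fix a generator $g$ of $C_p$. The group $\Delta=\mathrm{Aut}(C_p)$ consists of the maps $\sigma_a:g\mapsto g^a$ for $a\in(\Z/p\Z)^\times$. Since $\OK C_p$ is commutative, its locally free class group $\Cl(\OK C_p)$ is the group of invertible fractional ideals modulo principal ones, and $\Delta$ acts on it through its action on ideals. Augmentation induces a map $\Cl(\OK C_p)\to\Cl(\OK)$, whose kernel we denote by $\Cl'(\OK C_p)$. The Stickelberger element and ideal are
\[
\theta=\frac1p\sum_{a=1}^{p-1}a\sigma_a^{-1}
\qquad\text{and}\qquad
\mathcal{J}=\Z\Delta\cap\theta\,\Z\Delta.
\]
McCulloh \cite{mcculloh} proved that the classes of the rings of integers of the tame $C_p$-Galois extensions of $K$ make up exactly the subgroup $\Cl'(\OK C_p)^{\mathcal J}$. We need just one element of $\mathcal J$, namely
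\[
\alpha:=(2-\sigma_2)\theta=\sum_{p/2<a<p}\sigma_a^{-1}.
\]
Thus the Hilbert-Speiser property will enter only through the following consequence of McCulloh's theorem.

\begin{lemma}\label{kills}
If $K$ is Hilbert-Speiser of type $C_p$, then $\alpha$ annihilates $\Cl'(\OK C_p)$.
\end{lemma}

\section{The proofs of Theorems \ref{gap} and \ref{main}}

Throughout this section, $K$ is a totally real Hilbert-Speiser field of type $C_p$ and degree $n$, and we put
\[
P:=\frac{p+3}{2}\geq3.
\]

Lemma \ref{kills} provides principal ideals of $\OK C_p$ supported at a single prime of $K$. We divide a generator by its conjugate to obtain an element that is bounded at the infinite places. This device, combined with small split primes, is used for class groups of CM-fields by Amoroso and Dvornicich \cite{ad}, and complex conjugation was used to obstruct normal integral bases by Brinkhuis \cite{brinkhuis}. The new point is that $\alpha$ is a sum over \emph{consecutive} residues. The Vandermonde argument behind the BCH bound of coding theory then forces our element to have many non-zero coefficients.

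\subsection{A sum of squares}

\begin{lemma}\label{squares}
Let $\fq$ be a prime of $K$ above a rational prime $q\equiv1\pmod p$. There are $c_0,\dots,c_{p-1}\in\fq^{-1}$ with $\sum_i c_i^2=1$, at least $P$ of which lie outside $\OK$.
\end{lemma}

\begin{proof}
Put $\Lambda=\OK C_p$ and denote the action of $\sigma_{-1}$ by a bar. Choose $w\in\Z$ of order $p$ modulo $q$, and set
\[
\fQ_a=\fq\Lambda+(g-w^a)\Lambda\qquad(a\in\Z/p\Z).
\]
The polynomial $z^p-1$ has the $p$ distinct roots $w^a$ modulo $\fq$. So the $\fQ_a$ are distinct maximal ideals with product $\fq\Lambda$, and in particular they are invertible. The augmentation of $\fQ_1$ is $\OK$, so its class lies in $\Cl'(\Lambda)$. We have $\overline{\fQ}_a=\fQ_{-a}$. For $a\neq0$ we also have $\sigma_a^{-1}(\fQ_1)=\fQ_a$, since $\sigma_a(g-w^a)=g^a-w^a\in\fQ_1$. By Lemma \ref{kills}, the ideal
\[
\fA:=\prod_{p/2<a<p}\fQ_a
\]
therefore has a generator $y$, which is a unit of $KC_p$. Write
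\[
x:=\bar y/y=\sum_{i=0}^{p-1}c_ig^i\qquad(c_i\in K).
\]
Comparing coefficients of the identity in $x\bar x=1$ gives $\sum_ic_i^2=1$.

From $\fq\Lambda=\fQ_0\fA\overline{\fA}$ we obtain
\[
\fq x\Lambda=\fQ_0\overline{\fA}^{\,2}=\fQ_0\prod_{0<a<p/2}\fQ_a^2.
\]
This ideal is contained in $\Lambda$ but not in $\fq\Lambda$. Hence all the $c_i$ lie in $\fq^{-1}$, and the set $I=\{i:c_i\notin\OK\}$ is non-empty. Choose $\pi\in\fq\setminus\fq^2$. Then $\pi c_i\in\OK$ is non-zero modulo $\fq$ exactly when $i\in I$. Moreover $\pi x\in\fQ_a$ for $0\leq a<p/2$, which says that
\[
\sum_{i\in I}(\pi c_i)(w^i)^a\equiv0\pmod{\fq}\qquad\text{for }a=0,1,\dots,\tfrac{p-1}{2}.
\]
If $|I|\leq(p+1)/2$, then the first $|I|$ of these congruences form a system whose matrix is an invertible Vandermonde matrix over $\OK/\fq$. Such a system has no non-zero solution. Therefore $|I|\geq P$.
\end{proof}

\begin{lemma}\label{generator}
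Suppose in addition that $\N\fq=q$. There is $c\in\fq^{-1}\setminus\OK$ such that $K=\Q(c)$ and all conjugates of $c$ lie in $[-1,1]$.
\end{lemma}

\begin{proof}
Let $c$ be one of the $c_i$ outside $\OK$. Its conjugates lie in $[-1,1]$ because $K$ is totally real and $\sum_ic_i^2=1$. Let $\fq'$ be the prime of $\Q(c)$ below $\fq$. Then $c$ has negative valuation at every prime of $K$ above $\fq'$, so $\fq$ is the only such prime. It is unramified over $\fq'$ because $v_\fq(c)=-1$, and its residue degree is $1$. Hence $[K:\Q(c)]=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
A non-zero $c\in\fq^{-1}$ satisfies $|\N_{K/\Q}(c)|\geq1/\N\fq$. By the inequality of arithmetic and geometric means, $\mathrm{Tr}_{K/\Q}(c^2)\geq n(\N\fq)^{-2/n}$. Taking traces in Lemma \ref{squares} gives
\[
n=\sum_i\mathrm{Tr}_{K/\Q}(c_i^2)\geq Pn(\N\fq)^{-2/n},
\]
which is the first assertion.

Now let $\N\fq=q$ and take $c$ from Lemma \ref{generator}. The elements $1,c,\dots,c^{n-1}$ span a sublattice of finite index in $\fq^{1-n}$, so their discriminant is at least $d_Kq^{2-2n}$. By Hadamard's inequality it is at most $n^n$.
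\end{proof}

\subsection{The least split prime}

Let $L=K(\zeta_p)$. For the rest of this section, $q$ is the least prime that is congruent to $1$ modulo $p$ and is the norm of a prime of $K$. It exists by the Chebotarev density theorem. The next proof is a standard use of the explicit formula, as in \cite{lo}, combined with our bound on $d_K$. We give the details in order to have a numerical constant.

\begin{lemma}\label{least}
Let $0<\delta\leq1/2$ and suppose that $\zeta_L(s)$ has no zero with $\re s>1-\delta$. Then
\begin{equation}\label{upper}
q^{\delta}\leq50\,np\log q.
\end{equation}
If moreover $n\geq2/\delta$, then
\begin{equation}\label{combined}
P^{\delta n/2-1}\leq50\,n^2\log P.
\end{equation}
\end{lemma}

\begin{proof}
The field $L$ is totally imaginary of degree $m\leq n(p-1)$. Theorem \ref{gap} gives $q\geq3^{n/2}\geq n$, and so $d_K\leq q^{3n}$. The different of $L/K$ divides $p$, and $p<q$. Hence
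\begin{equation}\label{disc}
\log d_L\leq(p-1)\log d_K+m\log p\leq4n(p-1)\log q.
\end{equation}

Inequality \eqref{upper} is trivial for $q<15$, so we may assume that $X:=q/\ee\geq2\ee$. The function $h(t)=\max(0,1-|\log t|)$ has the entire Mellin transform
\[
H(s)=\int_{-1}^1(1-|u|)\ee^{su}\,du=\frac{2\cosh s-2}{s^2}.
\]
We integrate $-(\zeta_L'/\zeta_L)(s)H(s)X^s$ along $\re s=2$ and move the contour to the left, which is permissible because $X>\ee$. The result is
\begin{equation}\label{explicit}
H(1)X=\sum_{\fP}\sum_{k\geq1}h\Bigl(\frac{\N\fP^k}{X}\Bigr)\log\N\fP+\sum_\rho H(\rho)X^\rho.
\end{equation}
Here $\fP$ runs over the primes of $L$, and $\rho$ over all zeros of $\zeta_L$ with multiplicity, including the trivial ones. Note that $1<H(1)<1.1$.

Only terms with $\N\fP^k<q$ contribute to the double sum, so each $\fP$ contributes at most $\log q$. If $\N\fP$ is a prime other than $p$, then it is congruent to $1$ modulo $p$ and is the norm of a prime of $K$, and so is at least $q$. Thus every contributing $\fP$ lies above $p$ or above a prime less than $\sqrt q$. The double sum is therefore at most $m\sqrt q\log q$.

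The trivial zeros lie at $s=-k$ for integers $k\geq0$ and have order at most $m/2$. As $0<H(-k)\leq\ee^k$ and $X\geq2\ee$, they contribute at most $m$.

Let $\rho=\beta+i\gamma$ be a non-trivial zero. Then $|H(\rho)|\leq H(1)<1.1$ and $\gamma^2|H(\rho)|\leq2\cosh1+2<5.1$. Since $1\leq2-\beta\leq2$, it follows that
\[
|H(\rho)|\leq\frac{8}{2+\gamma^2}\leq\frac{8(2-\beta)}{(2-\beta)^2+\gamma^2}=8\re\frac1{2-\rho}.
\]
Summing over the non-trivial zeros and using the Hadamard factorization of the completed zeta function (see \cite[\S5]{lo}), we have
\begin{align*}
\sum_\rho\re\frac1{2-\rho}
&=\frac{\log d_L}2+\frac32+\frac m2\Bigl(\frac{\Gamma'}{\Gamma}(2)-\log2\pi\Bigr)+\frac{\zeta_L'}{\zeta_L}(2)\\
&\leq\frac{\log d_L+3}{2}.
\end{align*}
By \eqref{disc}, the contribution of these zeros to \eqref{explicit} has absolute value at most
\[
(4\log d_L+12)q^{1-\delta}\leq16np\,q^{1-\delta}\log q.
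\]
Adding the three estimates gives $q/\ee\leq18np\,q^{1-\delta}\log q$. This proves \eqref{upper}, since $18\ee<50$.

The function $t^\delta/\log t$ is increasing for $\log t\geq1/\delta$. If $n\geq2/\delta$, then $P^{n/2}$ lies in this range, and $q\geq P^{n/2}$ by Theorem \ref{gap}. So \eqref{upper} yields $P^{\delta n/2}\leq25n^2p\log P$, and \eqref{combined} follows from $p<2P$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
We must show that none of (a), (b), (c) holds for our field $K$. By Theorem \ref{CT}, Lemma \ref{least} applies with $\delta=1/32$.

Suppose that $n\geq1200$. Since $\log P\leq P$ and $P\geq3$, inequality \eqref{combined} gives $3^{n/64-2}\leq50n^2$. At $n=1200$ the logarithm of the left side exceeds $18.4$ and that of the right side is less than $18.1$. Their difference increases for $n\geq1200$, so we have a contradiction.

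Suppose that $n\geq65$ and $p>10^{600}$, so that $\log P>1380$. Then $P^{n/64}/n^2$ increases with $n$, and \eqref{combined} gives $P^{1/64}\leq50\cdot65^2\log P$. At $\log P=1380$ the logarithm of the left side exceeds $21$ and that of the right side is less than $20$. Their difference increases with $P$ from there on, so we again have a contradiction.

Finally, we insert $n<1200$ and $\log q\leq64q^{1/64}$ into \eqref{upper} to get $q\leq(4\cdot10^6p)^{64}$. Hence $d_K\leq q^{3n}\leq p^\kappa$ for an effective absolute constant $\kappa$.
\end{proof}

To obtain the constants in Remark \ref{GRH}, take $\delta=1/2$ instead. The two inequalities above become $3^{n/4-2}\leq50n^2$, which fails for $n\geq51$, and $P^{1/4}\leq1250\log P$, which fails for $\log P>45$.

\section{The Galois case}\label{galois}

In this section we prove the following without using Theorem \ref{CT}.

\begin{theorem}\label{normal}
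There is an absolute constant $n_0$ such that no totally real Galois extension of $\Q$ of degree at least $n_0$ is Hilbert-Speiser of type $C_p$ for any odd prime $p$.
\end{theorem}

We use Weiss's generalization of Linnik's theorem, in the form given by Thorner and Zaman \cite[Theorem 1.1]{tz}. Let $M/E$ be an abelian extension of number fields, let $\mathfrak{m}$ be the finite part of its conductor, and put $\nu=[E:\Q]$. Then every element of $\Gal(M/E)$ is the Frobenius of an unramified prime of $E$ whose norm is a rational prime of size $O\bigl((\nu^\nu d_E\N\mathfrak{m})^{694}\bigr)$, with an absolute implied constant.

Let $K$ be a totally real Hilbert-Speiser field of type $C_p$, Galois of degree $n$ over $\Q$. Put $r=d_K^{1/n}$ and choose a prime $\ell$ with $pr^2<\ell\leq2pr^2$.

\begin{lemma}\label{many}
There is an absolute constant $A\geq1$ such that at least $\ell-2$ primes $q\leq\ell^A$ are congruent to $1$ modulo $p$ and are norms of primes of $K$.
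\end{lemma}

\begin{proof}
By Linnik's theorem there is a prime $q_0\equiv1\pmod p$ with $q_0\leq p^{A_0}$, where $A_0$ is absolute. Let $f$ be its residue degree in $K$. Since $(p+3)/2\geq\sqrt p$, Theorem \ref{gap} gives $f\geq n/(4A_0)$. So $\Gal(K/\Q)$ has an element of order at least $n/(4A_0)$. Its fixed field $E$ has degree $\nu\leq4A_0$, and $K/E$ is cyclic.

Let $\ff$ be the finite part of the conductor of $K/E$. At a prime dividing $\ff$, the characters of $\Gal(K/E)$ whose conductor has smaller exponent than $\ff$ form a proper subgroup. The conductor-discriminant formula therefore gives $d_K\geq(d_E^2\N\ff)^{[K:E]/2}$, whence $d_E^2\N\ff\leq r^{2\nu}\leq\ell^\nu$.

A prime that ramifies in the Galois field $K$ divides $d_K$ to a power at least $n/2$, so it is at most $r^2$. Hence $\ell$ is unramified in $K(\zeta_p)$, and $M=K(\zeta_{p\ell})$ satisfies $\Gal(M/K(\zeta_p))\simeq(\Z/\ell\Z)^\times$. The extension $M/E$ is abelian, and the finite part of its conductor divides $p\ell\ff$. Applying the theorem quoted above to each element of $\Gal(M/K(\zeta_p))$, we obtain $\ell-1$ primes of $E$ that split completely in $K(\zeta_p)$. Their norms are rational primes, distinct modulo $\ell$ and bounded by $\ell^A$ for an absolute constant $A$. Each of these norms other than $p$ has the required properties.
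\end{proof}

\begin{lemma}\label{kneser}
Let $W$ be a $\Q$-subspace of $K$ of dimension $t$ that contains $1$ and generates $K$ as a field. Let $W^k$ be the span of the products of $k$ elements of $W$. Then $W^k=K$ for some $k\leq3n/t$.
\end{lemma}

\begin{proof}
The linear Kneser theorem of Hou, Leung and Xiang \cite{hlx} states that non-zero subspaces $U,V$ of $K$ satisfy $\dim UV\geq\dim U+\dim V-\dim F$, where $F$ is the field $\{z\in K:zUV\subseteq UV\}$. Suppose that $W^k\neq K$ and let $F$ be its stabilizer. Then $F\neq K$, so $W\not\subseteq F$ and $\dim FW\geq2\dim F$. Taking $U=W^{k-1}$ and $V=FW$ gives $\dim W^k\geq\dim W^{k-1}+t/2$. It follows that $W^k=K$ for $k=\lceil2n/t\rceil\leq3n/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Fix an absolute integer $s\geq1$ with $t:=2^s\geq48As$, and assume that $n$ is large. By Lemma \ref{many} and Theorem \ref{gap},
\begin{equation}\label{ell}
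\ell\geq3^{n/(2A)}\qquad\text{and}\qquad p\leq\ell^{4A/n}\leq\ell^{1/4}.
\end{equation}
For $z\in K$, let $\|z\|$ be the largest absolute value of a conjugate of $z$. Lemmas \ref{generator} and \ref{many} give a set $\mathcal C$ of $\ell-2$ distinct generators $c$ of $K$, each with $\|c\|\leq1$ and with denominator a prime ideal of norm at most $\ell^A$.

We claim that there are $s$ elements of $\mathcal C$ whose $t$ squarefree monomials are linearly independent over $\Q$. Suppose that $j<s$ elements have been chosen, with independent squarefree monomials $y_1,\dots,y_u$, where $u=2^j$. Call $c\in\mathcal C$ bad if the $2u\leq t$ elements $y_i$, $cy_i$ are dependent. These elements satisfy $\|\cdot\|\leq1$ and lie in $\fb^{-1}$ for an integral ideal $\fb$ of norm at most $\ell^{As}$. Every non-zero $z\in\fb^{-1}$ has $\|z\|\geq1/R$, where $R=\ell^{As/n}$.

Let $c$ be bad and put $B=\lfloor(2tR)^{t-1}\rfloor$. The combinations of the $y_i$ and $cy_i$ with coefficients in $\{0,\dots,B\}$ lie in a ball of radius $tB$ in a real normed space of dimension at most $2u-1$. Packing balls of radius $1/(2R)$ shows that they take at most
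\[
(2tBR+1)^{2u-1}\leq(2tR)^{t-1}(B+1)^{2u-1}<(B+1)^{2u}
\]
values. So there is a non-trivial relation with integer coefficients of absolute value at most $B$. Since the $y_i$ are independent, this relation determines $c$. The number of bad elements is thus at most
\[
(2B+1)^t\leq(2tR)^{t^2}=(2t)^{t^2}\ell^{Ast^2/n}.
\]
By \eqref{ell}, this is less than $\ell-2$ for large $n$. The claim follows by induction on $j$.

Let $W$ be the span of the $t$ monomials, and let $\fb$ be the product of the denominators of the $s$ chosen elements. By Lemma \ref{kneser}, $K$ has a $\Q$-basis of elements $z\in\fb^{-k}$ with $\|z\|\leq1$, where $k\leq3n/t$. Hadamard's inequality gives $d_K\leq n^n(\N\fb)^{2k}$, so $r\leq n\ell^{6As/t}\leq n\ell^{1/8}$. Hence $\ell\leq2pr^2\leq2n^2\ell^{1/2}$, that is, $\ell\leq4n^4$. For large $n$ this contradicts \eqref{ell}.
\end{proof}

\section{The proof of Theorem \ref{ramified}}

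Let $K$ now be any Hilbert-Speiser field of type $C_p$, and let $\omega:\Delta\to\Z_p^\times$ be the Teichm\"uller character. For a finitely generated $\Delta$-module $Y$, write $Y^{\omega^{-1}}$ for the $\omega^{-1}$-eigenspace of $\Z_p\otimes Y$; this is an exact functor. We follow \cite{gj} in studying $\Cl(\Gamma)^{\omega^{-1}}$ for the order $\Gamma=\OK\otimes_\Z\Z[\zeta_p]$. In place of the small overorders constructed there, we use the maximal order $\fM$ of $K\Gamma$, and we treat all primes above $p$ together.

\begin{lemma}\label{global}
The $\Z_p$-module $(\fM^\times)^{\omega^{-1}}$ can be generated by $r_2+\varepsilon$ elements.
\end{lemma}

\begin{proof}
Put $L=K(\zeta_p)$ and $\Delta_0=\Gal(L/K)$. The $\Delta$-module $\fM^\times$ is induced from the $\Delta_0$-module $\mathcal{O}_L^\times$. So the module in question is isomorphic to the eigenspace of $\Z_p\otimes\mathcal{O}_L^\times$ for $\omega^{-1}|_{\Delta_0}$. Its torsion subgroup is cyclic, and is trivial unless $\omega=\omega^{-1}$ on $\Delta_0$, that is, unless $|\Delta_0|\leq2$.

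By Dirichlet's unit theorem, its rank is at most the multiplicity of $\omega^{-1}|_{\Delta_0}$ in the permutation representation on the infinite places of $L$. Each complex place of $K$ contributes $1$ to this multiplicity. A real place contributes $0$, since its decomposition group is generated by $\sigma_{-1}$ and $\omega$ is odd.
\end{proof}

\begin{lemma}\label{local}
For each $\fp\mid p$, the group $(\fM_\fp^\times/\Gamma_\fp^\times)^{\omega^{-1}}$ has an elementary abelian subquotient of rank $f_\fp\lfloor(p-2)e_\fp/p\rfloor$.
\end{lemma}

\begin{proof}
Write $e=e_\fp$ and $\mathcal{O}=\mathcal{O}_{K_\fp}$, and let $\pi$ be a parameter of $\mathcal O$. The ring $\Z_p[\zeta_p]$ has a parameter $\lambda$ with $\lambda^{p-1}=-p$, on which $\Delta$ acts through $\omega$ (see \cite[Chapter 14, Lemma 3.1]{lang}). Put $i=\lceil2e/p\rceil\leq e$ and
\[
\fa=\lambda^{-1}\pi^i\fM_\fp,\qquad\fb=\lambda^{-1}p\fM_\fp=\lambda^{p-2}\fM_\fp.
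\]
Since $i>e/(p-1)$, these are $\Delta$-stable ideals inside the radical of $\fM_\fp$, with $\fb\subseteq\fa$. We have $p\fa\subseteq\fb$, and $\fa^p=\lambda^{-1}p^{-1}\pi^{pi}\fM_\fp\subseteq\fb$ because $pi\geq2e$. Hence $V=(1+\fa)/(1+\fb)$ is killed by $p$.

Filtering by the ideals $\fa^k+\fb$ shows that $V$ and $\fa/\fb$ have the same composition factors as $\Delta$-modules. Since $\fM_\fp^\Delta=\mathcal O$, we have
\[
(\fa/\fb)^{\omega^{-1}}=\lambda^{-1}\pi^i\mathcal O/\lambda^{-1}p\mathcal O.
\]
So $V^{\omega^{-1}}$ has rank $f_\fp(e-i)=f_\fp\lfloor(p-2)e/p\rfloor$.

The image of $\Gamma_\fp^\times$ in $(\fM_\fp/\fb)^\times$ is a quotient of $(\Gamma_\fp/\lambda^{p-2}\Gamma_\fp)^\times$. On the graded pieces of the $\lambda$-adic filtration of the latter group, $\Delta$ acts through $1,\omega,\dots,\omega^{p-3}$, none of which is $\omega^{-1}$. Therefore $V^{\omega^{-1}}$ embeds in the $\omega^{-1}$-part of $\fM_\fp^\times/\Gamma_\fp^\times(1+\fb)$.
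\end{proof}

\begin{proof}[Proof of Theorem \ref{ramified}]
The natural map $\Cl'(\OK C_p)\to\Cl(\Gamma)$ is a surjection of $\Delta$-modules (see \cite[\S3.4]{gj}), so $\alpha$ annihilates $\Cl(\Gamma)$ by Lemma \ref{kills}. On the other hand,
\[
\omega^{-1}(\alpha)\equiv\sum_{p/2<a<p}a\equiv-\frac{p^2-1}{8}\not\equiv0\pmod p.
\]
Hence $\Cl(\Gamma)^{\omega^{-1}}$ is trivial. The orders $\Gamma$ and $\fM$ agree away from $p$, so the Mayer--Vietoris sequence of their conductor square \cite[Theorem 42.13]{cr} gives an exact sequence of $\Delta$-modules
\[
\fM^\times\longrightarrow\prod_{\fp\mid p}\fM_\fp^\times/\Gamma_\fp^\times\longrightarrow\Cl(\Gamma).
\]
The first map is thus surjective on $\omega^{-1}$-parts, and the inequality follows from Lemmas \ref{global} and \ref{local}.

Now let $K$ be totally real and ramified at $p\geq5$. Every ramified prime $\fp$ above $p$ contributes at least $f_\fp$ to the sum, so $\varepsilon=1$. Then $K$ contains $\zeta_p+\zeta_p^{-1}$, and $(p-1)/2$ divides $e_\fp$ for all $\fp\mid p$. It follows that there is only one such $\fp$, that $f_\fp=1$, and that $e_\fp<2p/(p-2)$. The last inequality is compatible with $(p-1)/2\mid e_\fp$ only if $p=5$ and $e_\fp=2$. Hence $[K:\Q]=2$ and $K=\Q(\sqrt5)$.
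\end{proof}

\end{document}
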